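\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short Proofs for Traces, Determinants, and $\zeta$-Functions]{Short Proofs of the
Gesztesy--Kirsten Formulas for Traces, Determinants, and $\zeta$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy and Kirsten that expresses the
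relative $\zeta$-function of two self-adjoint operators, and its derivative at zero, through a
symmetrized Fredholm determinant. Zero modes, negative eigenvalues, and the phase are all handled
by one finite rank modification.

We also derive their trace and determinant formulas for regular Sturm--Liouville operators from a
factorization of the initial value problem. This covers all boundary conditions at once and uses
no information on eigenvalues.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The purpose of this note is to simplify the proof of the central result of Gesztesy and Kirsten
\cite[Theorems~2.8, 2.9]{GK19}, which connects $\zeta$-regularized determinants with Fredholm
determinants. We also simplify the proof of \cite[Theorem~3.4]{GK19}, on which their
Sturm--Liouville computations rest. Both results are obtained in full, under weaker hypotheses
(one misprint is corrected in Remark \ref{r2.4}). The examples and half-line applications of
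\cite{GK19} are not revisited.

Section \ref{s2} treats a pair of self-adjoint operators with symmetrized perturbation determinant
$D$. To evaluate $\zeta'(0)$, the proof in \cite{GK19} cuts an integral into pieces at the points
where the values of $D$ cross a branch cut. It finds the imaginary part separately from eigenvalue
sums, and it quotes the behavior of $D$ at zero from \cite{Ya92}. An earlier theorem of Scott
\cite[Theorem~2.5]{Sc02} concerns invertible operators and works with complete asymptotic
expansions and regularized limits (see \cite{HL22}, \cite{Mu98} for related results). We instead
move the finitely many nonpositive eigenvalues to the point $1$. This changes $D$ by a rational
factor and $\zeta$ by a finite sum. The remaining determinant has a global logarithm $L$, and its
contribution to $\zeta'(0)$ is $-L(0)$ by the fundamental theorem of calculus. Several ingredients
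are borrowed. The contour deformation is the standard one of \cite{GK19}, \cite{KM04},
\cite{Sc02}, and normalizing $L$ at infinity comes from Krein's spectral shift theory
\cite[Ch.~8]{Ya92}. Negative eigenvalues are also split off in \cite{GK19} and \cite{Li26}.

Section \ref{s3} treats Sturm--Liouville operators. The proof in \cite{GK19}, following
\cite{GW95}, compares two entire functions by means of the multiplicities of their zeros, a product
formula, and Weyl asymptotics. A second known route first secures the trace class property and then
integrates the Green's function over the diagonal; see \cite{LT98} for smooth coefficients and
\cite{FPS24} for three-coefficient operators. We write the resolvent as a Volterra operator plus an
operator of rank at most two, as in the theory of semi-separable kernels \cite[Ch.~XIII]{GGK00},
\cite{GM03}. What we add is that the quasi-derivative factors this Volterra operator into two
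triangular Hilbert--Schmidt operators. Hence it is trace class with trace zero, and only a
$2 \times 2$ matrix identity remains.

We close with notation and the standard facts to be used. Hilbert spaces are complex and separable,
$\cB_1$ is the trace class, and $\sigma(\cdot)$, $\sigma_{ess}(\cdot)$, $\rho(\cdot)$ are the
spectrum, essential spectrum, and resolvent set. We write $S - z$ for $S - zI$. The Fredholm
determinant $\det(I+A)$ is multiplicative, depends continuously on $A \in \cB_1$, and is nonzero
exactly when $I+A$ is invertible. For $A \in \cB_1$ and bounded $C$ one has
$\tr(AC) = \tr(CA)$ and $\det(I+AC) = \det(I+CA)$. If $A(\cdot)$ is holomorphic with values in
$\cB_1$, then $\det(I + A(\cdot))$ is holomorphic and, away from its zeros,
\begin{equation} \label{1.1}
(d/dz) \ln \det(I + A(z)) = \tr\big((I + A(z))^{-1} A'(z)\big)
\end{equation}
(see \cite[Sect.~IV.1]{GK69}, \cite[Ch.~3]{Si05}). The symbol $(d/dz)\ln G$ always stands for
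$G'/G$.

\section{Fredholm Determinants and Relative Zeta Functions} \label{s2}

Let $S_1, S_2$ be self-adjoint operators in a Hilbert space $\cH$, and put
$R_j(z) = (S_j - z)^{-1}$ and $\Omega = \rho(S_1) \cap \rho(S_2)$. As in \cite{GK19},
\cite{GZ12}, the symmetrized perturbation determinant is
\begin{equation} \label{2.1}
D(z) = \det\Big(\overline{(S_2 - z)^{1/2} R_1(z) (S_2 - z)^{1/2}}\Big), \quad z \in \Omega,
\end{equation}
with any branch of the square root. We say that $D(z)$ \emph{exists} if the operator product is
defined on $\dom(|S_2|^{1/2})$ and its closure lies in $I + \cB_1$.

\begin{hypothesis} \label{h2.1}
The operators $S_j$ are bounded from below, $\sigma_{ess}(S_j) \subset (0,\infty)$, $j=1,2$, and
$D(z_0)$ exists and is nonzero for some real $z_0$ below both spectra.
\end{hypothesis}

The first formula in the next lemma is due to Gesztesy and Zinchenko \cite{GZ12} and is assumed in
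\cite[Theorem~2.8]{GK19}. The second is used tacitly in the proof of \cite[Theorem~2.9]{GK19}. We
prove both.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. On $\Omega$, the determinant $D$ exists and is holomorphic and
nonzero, $R_2(z) - R_1(z) \in \cB_1$, and
\begin{align}
& T(z) := \tr(R_2(z) - R_1(z)) = - D'(z)/D(z), \label{2.2} \\
& D(z) \to 1 \, \text{ as $|z| \to \infty$, $\Re(z) \leq 0$.} \label{2.3}
\end{align}
\end{lemma}
\begin{proof}
Put $B = S_2 - z_0$. By hypothesis, $R_1(z_0) = B^{-1/2} (I+K)^{-1} B^{-1/2}$ with $K \in \cB_1$.
Taking inverses and subtracting $z - z_0$ gives, with natural domains,
\[
S_j - z = B^{1/2} M_j(z) B^{1/2}, \qquad M_2(z) = I - (z - z_0) B^{-1}, \quad M_1(z) = M_2(z) + K.
\]
Let $z \in \Omega$. Then $M_2$ is invertible, and $M_1$ is injective because $S_1 - z$ is. By the
Fredholm alternative $M_1$ is invertible as well. Thus $R_j = B^{-1/2} M_j^{-1} B^{-1/2}$ and
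\[
R_2 - R_1 = B^{-1/2} M_2^{-1} K M_1^{-1} B^{-1/2} \in \cB_1.
\]
The operator $Q = (S_2 - z)^{1/2} B^{-1/2}$ is bounded and $Q^2 = M_2$. The closure in
\eqref{2.1} equals $Q M_1^{-1} Q = (I + Q^{-1} K Q^{-1})^{-1}$, so
\[
1/D(z) = \det\big(I + M_2(z)^{-1} K\big).
\]
Now \eqref{1.1} gives $-D'/D = \tr(M_1^{-1} B^{-1} M_2^{-1} K) = T$. In the limit \eqref{2.3},
$M_2(z)^{-1} = B R_2(z)$ stays bounded and tends to $0$ strongly, by the spectral theorem. Hence
$M_2(z)^{-1} K \to 0$ in $\cB_1$, as one sees by approximating $K$ with finite rank operators.
\end{proof}

Next we recall the definition of the relative $\zeta$-function. Let $n_j$ be the number of negative
eigenvalues of $S_j$, counting multiplicity, and set
\[
\nu(\lambda) = \dim \ker(S_2 - \lambda) - \dim \ker(S_1 - \lambda), \quad \lambda \leq 0.
\]
Then $\nu$ has finite support and $\sum_{\lambda < 0} \nu(\lambda) = n_2 - n_1$. With $P_j$ the
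orthogonal projection onto $\ker(S_j)$, put
\[
f(z) = \tr\big(R_2(z)(I - P_2) - R_1(z)(I - P_1)\big) = T(z) + \nu(0) z^{-1}.
\]
Choose $\delta \in (0,1]$ so that neither operator has spectrum in $(0,\delta)$. Fix
$\theta \in (\pi/2,\pi)$ and define $z^{-s}$ by $\theta - 2\pi < \arg(z) < \theta$. Let $\gamma$ be
a simple counterclockwise contour that surrounds $[\delta,\infty)$ and the negative eigenvalues,
avoids the cut $e^{i\theta}[0,\infty)$ by passing below $0$, and ends in two horizontal half-lines.
Then
\begin{equation} \label{2.4}
\zeta(s; S_1,S_2) = Z_f(s), \, \text{ where } \,
Z_h(s) = - \frac{1}{2\pi i} \int_{\gamma} dz \, z^{-s} h(z),
\end{equation}
for large $\Re(s)$, and by analytic continuation elsewhere.

\begin{theorem} \label{t2.3}
Assume Hypothesis \ref{h2.1}, and suppose that $T(te^{i\theta}) = O(t^{-1-\varepsilon})$ as
$t \to \infty$, for some $\varepsilon > 0$. \\[1mm]
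$(i)$ For $0 < \Re(s) < 1$, and for $-\varepsilon < \Re(s) < 1$ if $\nu(0) = 0$,
\begin{equation} \label{2.5}
\zeta(s; S_1,S_2) = e^{is(\pi - \theta)} \frac{\sin(\pi s)}{\pi} \int_0^{\infty} dt \, t^{-s}
\frac{d}{dt} \ln\big((te^{i\theta})^{-\nu(0)} D(te^{i\theta})\big).
\end{equation}
$(ii)$ As $z \to 0$, $D(z) = (-z)^{\nu(0)} [C_0 + O(z)]$ with $(-1)^{n_2 - n_1} C_0 > 0$. The
$\zeta$-function is holomorphic near $s = 0$, and
\begin{equation} \label{2.6}
\zeta'(0; S_1,S_2) = i\pi (n_2 - n_1) - \ln(|C_0|).
\end{equation}
In particular, $e^{-\zeta'(0; S_1,S_2)} = C_0$, and this equals $D(0)$ if $0 \in \Omega$.
\end{theorem}
\begin{proof}
\emph{Step 1: Moving the eigenvalues.} Let $\wti S_j \geq \delta$ be obtained from $S_j$ by
replacing every nonpositive eigenvalue with $1$, and let $\wti R_j$ be its resolvent. Then
$\wti R_j - R_j$ has finite rank, and $g = \tr\big(\wti R_2 - \wti R_1\big)$ satisfies
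\begin{equation} \label{2.7}
T(z) = g(z) + \sum_{\lambda \leq 0} \nu(\lambda) \big[(\lambda - z)^{-1} - (1 - z)^{-1}\big].
\end{equation}
The identity
\[
\wti R_2(z) - \wti R_1(z) = \big[I + (z - z_0) \wti R_2(z)\big]
\big[\wti R_2(z_0) - \wti R_1(z_0)\big] \big[I + (z - z_0) \wti R_1(z)\big]
\]
shows that $g$ is holomorphic on the simply connected domain $\bbC \backslash [\delta,\infty)$, and
that it is $O(1 + |z|^2)$ on and outside $\gamma$. By \eqref{2.2} and \eqref{2.7}, a suitable
primitive $L$ of $-g$ on this domain satisfies
\begin{equation} \label{2.8}
D(z) = e^{L(z)} \prod_{\lambda \leq 0} \bigg(\frac{\lambda - z}{1 - z}\bigg)^{\nu(\lambda)}.
\end{equation}
By \eqref{2.3}, $e^{L(z)} \to 1$ as $|z| \to \infty$ in the left half-plane. That half-plane
remains connected when a disk about $0$ is removed, so after adding an integer multiple of $2\pi i$
we have $L(z) \to 0$ there. As $g$ is real on $(-\infty,0]$, so is $L$. Thus \eqref{2.8} gives the
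first assertion of $(ii)$, with
\begin{equation} \label{2.9}
C_0 = e^{L(0)} \prod_{\lambda < 0} \lambda^{\nu(\lambda)}, \qquad L(0) \in \bbR.
\end{equation}

\emph{Step 2: Deforming the contour.} Let $h$ be $f$ or $g$. By \eqref{2.7}, $h$ is holomorphic and
$O(1 + |z|^2)$ on and outside $\gamma$. For $\Re(s) > 3$, Cauchy's theorem therefore lets us replace
$\gamma$ by the path that comes in along $\arg(z) = \theta$, follows a small circle about $0$, and
goes out along $\arg(z) = \theta - 2\pi$. If $h(te^{i\theta}) = O(t^{-1-\eta})$ with $\eta \geq 0$,
the new integral is holomorphic for $\Re(s) > -\eta$. For $\Re(s) < 1$ the circle can be shrunk to
a point, which leaves
\begin{equation} \label{2.10}
Z_h(s) = - e^{is(\pi - \theta)} \frac{\sin(\pi s)}{\pi} \int_0^{\infty} dt \, t^{-s}
e^{i\theta} h(te^{i\theta}), \quad -\eta < \Re(s) < 1.
\end{equation}
For $h = f$ one can take $\eta = 0$, and $\eta = \varepsilon$ if $\nu(0) = 0$. By \eqref{2.2}, this
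is $(i)$.

\emph{Step 3: The derivative.} For $h = g$ one can take $\eta = \min(\varepsilon,1)$, by
\eqref{2.7}. Hence $Z_g$ is holomorphic near $0$, and \eqref{2.10} yields
\[
Z_g'(0) = \int_0^{\infty} dt \, \frac{d}{dt} L(te^{i\theta}) = - L(0).
\]
By \eqref{2.7} and the residue theorem,
\[
\zeta(s; S_1,S_2) = Z_g(s) + \sum_{\lambda < 0} \nu(\lambda) \, e^{i\pi s} |\lambda|^{-s}
- \sum_{\lambda \leq 0} \nu(\lambda).
\]
Differentiating at $s = 0$ and comparing with \eqref{2.9} proves \eqref{2.6}.
\end{proof}

\begin{remark} \label{r2.4}
Theorem \ref{t2.3} contains \cite[Theorems~2.8, 2.9]{GK19}. \\[1mm]
$(i)$ Those theorems involve $\ln(D)$, so they presuppose that $D$ exists and is nonzero. Their
decay assumption is placed on $f$ instead of $T$, and it is a special case of ours. Indeed, if
$f(te^{i\theta}) = O(t^{-1-\varepsilon})$, then $(te^{i\theta})^{-\nu(0)} D(te^{i\theta})$ has an
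integrable logarithmic derivative, and hence a finite nonzero limit as $t \to \infty$. By
\eqref{2.3} this forces $\nu(0) = 0$, so $f = T$ and \eqref{2.5} holds on the whole strip
$-\varepsilon < \Re(s) < 1$. \\[1mm]
$(ii)$ In \eqref{2.6} one has
$\ln(|C_0|) = \lim_{t \downarrow 0} \ln\big(\big|(te^{i\theta})^{-\nu(0)} D(te^{i\theta})\big|\big)$.
The first formula of \cite[Theorem~2.9]{GK19} (arXiv version) prints the modulus outside this
logarithm. It belongs inside, where the applications in that paper put it. For example,
$\cH = \bbC$, $S_1 = 1$, $S_2 = 1/2$ give $\zeta(s; S_1,S_2) = 2^s - 1$ and $D(0) = 1/2$, so
$\zeta'(0; S_1,S_2) = \ln(2)$, whereas $-|\ln(D(0))| = -\ln(2)$. \hfill $\diamond$
\end{remark}

\section{Regular Sturm--Liouville Operators} \label{s3}

This section is independent of Section \ref{s2}.

\begin{hypothesis} \label{h3.1}
The interval $(a,b)$ is bounded, $p, r > 0$ a.e.\ on $(a,b)$, and $1/p, q, r \in L^1((a,b); dx)$.
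The coefficient $q$ may be complex-valued.
\end{hypothesis}

Write $\tau = r^{-1}[-(d/dx) p (d/dx) + q]$, $y^{[1]} = p y'$, and $L^2_r = L^2((a,b); r\,dx)$. Let
$\mathcal{D}$ be the space of all $y$ such that $y$ and $y^{[1]}$ are absolutely continuous on
$[a,b]$ and $\tau y \in L^2_r$. For arbitrary matrices $U_a, U_b \in \bbC^{2 \times 2}$ define
\[
U \colon \mathcal{D} \to \bbC^2, \qquad
Uy = U_a \binom{y(a)}{y^{[1]}(a)} + U_b \binom{y(b)}{y^{[1]}(b)},
\]
and let $H_U$ be the operator in $L^2_r$ given by $\tau$ on $\ker(U)$.

Initial value problems for $\tau$ are uniquely solvable. Let $y_1(z,\cdot)$, $y_2(z,\cdot)$ be the
solutions of $\tau y = zy$ for which $(y(a), y^{[1]}(a))$ equals $(1,0)$ and $(0,1)$, respectively.
They and their quasi-derivatives are jointly continuous, and entire in $z$ (see
\cite[Ch.~2]{Ze05}). Put
\[
Y(z) c = c_1 y_1(z,\cdot) + c_2 y_2(z,\cdot), \;\; c \in \bbC^2, \qquad
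M(z) = U Y(z), \qquad F(z) = \det(M(z)).
\]
The separated and coupled boundary conditions of \cite{GK19} correspond to
\[
Uy = \binom{\cos(\alpha) y(a) + \sin(\alpha) y^{[1]}(a)}{\cos(\beta) y(b) - \sin(\beta) y^{[1]}(b)}
\quad \text{and} \quad
Uy = \binom{y(b)}{y^{[1]}(b)} - e^{i\varphi} R \binom{y(a)}{y^{[1]}(a)},
\]
where $\alpha, \beta, \varphi$ are real and $R \in \mathrm{SL}_2(\bbR)$. In these cases $F$ is the
function $F_{\alpha,\beta}$, respectively $F_{\varphi,R}$, of that paper. Hence the next result
contains both parts of \cite[Theorem~3.4]{GK19}.

\begin{theorem} \label{t3.2}
Assume Hypothesis \ref{h3.1}. For $z \in \rho(H_U)$ one has $F(z) \neq 0$,
$(H_U - z)^{-1} \in \cB_1$, and
\begin{equation} \label{3.1}
\tr\big((H_U - z)^{-1}\big) = - F'(z)/F(z).
\end{equation}
Moreover, for $z_0 \in \rho(H_U)$,
\begin{equation} \label{3.2}
\det\big(I - (z - z_0)(H_U - z_0)^{-1}\big) = F(z)/F(z_0), \quad z \in \bbC.
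\end{equation}
\end{theorem}
\begin{proof}
For $u \in L^2_r$, let $V(z) u$ be the solution of $(\tau - z) y = u$ with
$y(a) = y^{[1]}(a) = 0$. By variation of constants,
\[
(V(z) u)(x) = \int_a^x r(x') dx' \, [y_1(z,x) y_2(z,x') - y_2(z,x) y_1(z,x')] u(x').
\]
The quasi-derivative $(V(z) u)^{[1]}(x)$ is given by the same formula with $y_k^{[1]}(z,x)$ in
place of $y_k(z,x)$. In particular, $U V(z) \colon L^2_r \to \bbC^2$ is bounded.

We factor $V(z) = J_1 J_2$ through the space $L^2((a,b); p^{-1} dx)$, where
\[
J_2 u = (V(z) u)^{[1]}, \qquad (J_1 v)(x) = \int_a^x p(x')^{-1} dx' \, v(x').
\]
The measures $r\,dx$ and $p^{-1} dx$ are finite, and the kernels $j_k(x,x')$ of $J_k$ are bounded
and vanish for $x' > x$. So $J_1, J_2$ are Hilbert--Schmidt and $V(z) \in \cB_1$. The trace of
$J_1 J_2$ is the Hilbert--Schmidt inner product of $J_1^*$ and $J_2$, that is,
\[
\tr(V(z)) = \int_a^b r(x) dx \int_a^b p(x')^{-1} dx' \, j_1(x,x') j_2(x',x) = 0.
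\]

Next, $Y(w) - Y(z) = (w - z) V(z) Y(w)$, since both sides solve the same initial value problem.
Applying $U$, dividing by $w - z$, and letting $w \to z$ gives $M'(z) = U V(z) Y(z)$.

Now let $z \in \rho(H_U)$. Then $M(z)$ is invertible, because a nonzero $c \in \ker(M(z))$ would
give an eigenfunction $Y(z)c$. Furthermore,
\[
(H_U - z)^{-1} = V(z) - Y(z) M(z)^{-1} U V(z),
\]
since the right-hand side is a right inverse of $\tau - z$ and is annihilated by $U$. Thus the
resolvent is trace class, and
\[
\tr\big((H_U - z)^{-1}\big) = - \tr_{\bbC^2}(M^{-1} U V Y) = - \tr_{\bbC^2}(M^{-1} M') = - F'/F.
\]
Finally, both sides of \eqref{3.2} are entire and equal $1$ at $z_0$. By \eqref{1.1} and
\eqref{3.1}, both have the logarithmic derivative $-\tr((H_U - z)^{-1})$ near $z_0$. Hence they
coincide.
\end{proof}

\end{document}
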